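\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Wbar}{\overline{\mathcal W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\chat}{\widehat{c}_W}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\title[Semisimplicity in two-variable FJRW theory]{A short proof of semisimplicity \\ in two-variable FJRW theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

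\begin{abstract}
Francis, He, and Shen proved that the FJRW theory of an invertible polynomial $W$ in at most two variables is semisimple when the central charge is less than one, and when $W$ is of Brieskorn--Pham type and the group is minimal. We give a short proof of their theorem, which also allows any admissible group in the Brieskorn--Pham case. A Frobenius algebra is semisimple as soon as its quantum Euler class lies in a semisimple subalgebra, so this class never has to be computed. The proof uses only the axioms of FJRW theory and basic genus-zero $r$-spin theory, and evaluates no correlator with more than four insertions.
\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

\subsection{Semisimplicity and Dubrovin's conjecture}
A Dubrovin--Frobenius manifold is called {\em semisimple} if the Frobenius algebra at one of its points has no nonzero nilpotent element. For the quantum cohomology of a Fano variety, Dubrovin \cite{Dubrovin} predicted that this property detects full exceptional collections in the derived category. It also has strong enumerative consequences: a homogeneous semisimple theory is determined by its genus-zero part and obeys the Virasoro constraints \cite{Givental, Teleman}.

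\subsection{Semisimple FJRW theories}
Let $W:\C^N\to\C$ be a quasihomogeneous polynomial with weights $q_1,\ldots,q_N$. We assume that $W$ is {\em nondegenerate}: its only critical point is the origin, and none of its monomials is a product of two distinct variables. It is {\em invertible} if it has exactly $N$ monomials. Its {\em central charge} is $\chat=\sum_i(1-2q_i)$. The group $G_W$ of diagonal symmetries of $W$ contains $J=(e^{2\pi\sqrt{-1}q_1},\ldots,e^{2\pi\sqrt{-1}q_N})$, and a group $G$ is {\em admissible} if $\<J\>\subset G\subset G_W$.

To such a pair $(W,G)$, Fan--Jarvis--Ruan--Witten (FJRW) theory \cite{FJR1, FJR} attaches a state space $\cH_{W,G}$ and a family of products $\star_\bt$, $\bt\in\cH_{W,G}$, which form a formal Dubrovin--Frobenius manifold. Its semisimplicity has mostly been deduced from mirror theorems, as for the $ADE$ singularities \cite{FJR, FFJMR, Basalaev} and for $G=G_W$ when $W$ is invertible with no variable of weight $\frac12$ \cite{HLSW}. He and Shen \cite{HS} verified it directly for five pairs $(W,\<J\>)$ in two variables. Francis, He, and Shen \cite{FHS} then conjectured it for all invertible polynomials in at most two variables and all admissible groups.

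\subsection{Main result}
We give a new proof of the following theorem. With $G=\<J\>$ in the Brieskorn--Pham case, it is the main theorem of \cite{FHS}.

\begin{theorem}\label{main}
Let $W$ be an invertible polynomial in at most two variables, and let $G$ be an admissible group. If $\chat<1$, or if $W$ is a Brieskorn--Pham polynomial $x^a$ or $x^a+y^b$, then the FJRW theory of $(W,G)$ is semisimple.
\end{theorem}

The proof in \cite{FHS} has two parts. For $\chat<1$, the theories are matched with those of $ADE$ singularities by reconstruction, and the mirror theorems of \cite{FJR, FFJMR} are applied. For $\chat\geq1$, the matrix of multiplication by the {\em quantum Euler class} $\bE$ is computed, and Abrams' theorem \cite{Abr} is applied: a Frobenius algebra is semisimple exactly when $\bE$ is a unit. That computation needs a $5$-point correlator, found with Chiodo's formula, and a series of WDVV equations for other $5$-point and $7$-point correlators, some with broad insertions. Recently He and Li \cite[Appendix D]{HL} treated $x^a+y^b$ with every admissible group, for Polishchuk--Vaintrob theory and its mirror. They too compute the multiplication by $\bE$.

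Our observation is that $\bE$ is automatically a unit if it lies in a semisimple subalgebra (Lemma~\ref{criterion}). For $W=x^a+y^b$, symmetry places $\bE$ in the narrow subalgebra. This subalgebra embeds in the algebra of the maximal group, where the $4$-point $r$-spin correlators give the relations
$$X^{a-1}=\tfrac1a\,Y,\qquad Y^{b-1}=\tfrac1b\,X\qquad(a,b\geq3)$$
between two generators. These equations have only simple solutions, and semisimplicity follows. The remaining simple singularities need one family of $4$-point correlators. No mirror theorem or reconstruction theorem is used.

\begin{remark}
Several ingredients come from earlier work.
\begin{enumerate}
\item Lemma~\ref{criterion} is a variant of Abrams' theorem. In a similar spirit, Benedetti, Billi, and Perrin \cite{BBP} use monodromy to reduce the semisimplicity of the quantum cohomology of certain hyperplane sections to that of its ambient part.
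\item Deforming along the sector of $J^2$, and constraining $\bE$ by $G_W$-invariance, are ideas of \cite{FHS}. An embedding into the theory of the maximal group is used in \cite{HL} to prove mirror symmetry. The generators $X,Y$ are those of Krawitz's mirror map \cite{Krawitz}.
\item Passing from $D$-type polynomials to Brieskorn--Pham polynomials by deformation invariance goes back to Liu, Ruan, and Zhang \cite[Section 3.3]{LRZ}. Correlators like the one in Section~\ref{sec-four} appear in \cite[Section 6.3]{FJR} and \cite{HLSW}. Quantum products of simple singularities along special directions are computed in \cite{PPZ, SZ}.
\end{enumerate}
\end{remark}

\subsection{Applications of Theorem \ref{main}}
As explained in \cite{FHS}, semisimplicity has two consequences for these pairs. Together with Habermann's tilting objects \cite{Habermann}, it gives the FJRW analogue of Dubrovin's conjecture. Together with \cite{Givental, Teleman}, it gives the Virasoro conjecture of \cite{HS}. We do not address the conjecture of \cite{FHS} for chain and loop polynomials with $\chat\geq1$.

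\section{FJRW theory in two variables}

\subsection{The state space}
Let $W(x,y)$ be invertible and let $G$ be admissible. We write $g\in G$ as $(e^{2\pi\sqrt{-1}\theta_1},e^{2\pi\sqrt{-1}\theta_2})$, with {\em phases} $\theta_j=\theta_j(g)\in[0,1)$. By \cite[Formula (74)]{FJR},
$$\cH_{W,G}=\bigoplus_{g\in G}\cH_g,\qquad \cH_g\cong\big({\rm Jac}(W_g)\cdot\Omega_g\big)^G,$$
where $W_g$ is the restriction of $W$ to ${\rm Fix}(g)$ and $\Omega_g$ is the standard top form there. There are three kinds of sectors.
\begin{itemize}
\item If ${\rm Fix}(g)=0$, the sector is {\em narrow}. It is spanned by one standard generator, of degree $\theta_1+\theta_2-q_1-q_2$, which is fixed by $G_W$.
\item If ${\rm Fix}(g)$ is a line, then $W_g=z^r$ for a variable $z$ of weight $1/r$. None of the forms $z^k\,dz$ with $0\leq k\leq r-2$ is $J$-invariant, so $\cH_g=0$.
\item The {\em broad} sector $\cH_{\rm id}$ has degree $\chat/2$ and even parity.
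\end{itemize}
Thus the whole state space is even, and all products below are commutative. The pairing $\<\cdot,\cdot\>$ is nonzero only between $\cH_g$ and $\cH_{g^{-1}}$, whose degrees add up to $\chat$. The narrow generators for $g$ and $g^{-1}$ are dual to each other. The generator for $J$ is the unit $\one$, and we call its dual $p$.

\subsection{Correlators and quantum products}

\subsubsection{The axioms}
The genus-zero correlator $\<\gamma_1,\ldots,\gamma_n\>$, with $\gamma_i\in\cH_{g_i}$, is defined on a moduli space $\Wbar$ with a finite map ${\rm st}:\Wbar\to\Mbar_{0,n}$. The universal curve $\pi:\mathcal C\to\Wbar$ carries orbifold line bundles $\cL_1,\cL_2$, on which each monomial of $W$ evaluates to $\omega_{\log}$. On an irreducible component of a fiber with $k$ special points, the desingularization of $\cL_j$ has degree
\begin{equation}\label{bundle-degree}
(k-2)q_j-(\text{the sum of the phases $\theta_j$ at the special points}).
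\end{equation}
We use the following properties from \cite[Proposition 2.2.8 and Theorem 4.1.8]{FJR}.
\begin{enumerate}
\item {\em Selection rule and degree formula.} If $\<\gamma_1,\ldots,\gamma_n\>\neq0$, then $g_1\cdots g_n=J^{n-2}$ and $\sum_i\deg\gamma_i=\chat+n-3$.
\item {\em Concavity.} If the $\gamma_i$ are narrow generators and $\cL_1\oplus\cL_2$ has no nonzero section on any fiber, then
$$\<\gamma_1,\ldots,\gamma_n\>=\frac1{\deg{\rm st}}\int_{\Wbar}c_{\rm top}\Big(\big(R^1\pi_*(\cL_1\oplus\cL_2)\big)^\vee\Big).$$
\item {\em $G_W$-invariance.} The action of $G_W$ on $\cH_{W,G}$ preserves the pairing and the correlators.
\item {\em Deformation invariance.} The theory is constant along a path of nondegenerate $G$-invariant polynomials with fixed weights.
\end{enumerate}
The complex line through two such polynomials contains only finitely many degenerate ones. So by (4), the theory depends only on the weights and on $G$, up to isomorphism.

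\subsubsection{The product along a narrow direction}
Let $v\in\cH_h$ be a narrow generator with $\deg v<1$. The product at the point $\bt=v$ is
$$\phi\star_v\psi=\sum_{n\geq0}[\phi,\psi]_n,\qquad
\big\<[\phi,\psi]_n,\chi\big\>=\frac1{n!}\<\phi,\psi,\chi,\underbrace{v,\ldots,v}_{n}\>.$$
For $\phi\in\cH_g$ and $\psi\in\cH_{g'}$, property (1) says that
\begin{equation}\label{rule}
\begin{gathered}
\relax[\phi,\psi]_n\ \text{ lies in the sector of }\ gg'h^nJ^{-n-1}\\
\text{and has degree }\ \deg\phi+\deg\psi-n(1-\deg v).
\end{gathered}
\end{equation}
Hence the sum is finite, and $(\cH_{W,G},\star_v)$ is a Frobenius algebra by \cite[Corollary 4.2.8]{FJR}. Rescaling by the grading identifies it, as an algebra, with the one at $tv$ for any $t\neq0$. The semisimple points that we find therefore come arbitrarily close to the origin. Once $v$ is chosen, all products and powers are taken with respect to $\star_v$.

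\subsubsection{Witten's $r$-spin class}
We recall the genus-zero theory of $x^r$ from \cite{Witten} and \cite[Section 4 and Proposition 6.1]{JKV}. Let $0\leq m_1,\ldots,m_n\leq r-2$. An $r$-th root $\cL$ of $\omega_{\log}$ with phases $(m_i+1)/r$ exists exactly when
$$D=\frac{m_1+\cdots+m_n-(r-2)}{r}$$
is an integer. In that case $\cL$ has no nonzero section on any genus-zero fiber, and $R^1\pi_*\cL$ is a bundle of rank $D$. The top Chern class of its dual is the pullback of a class
$$c^r(m_1,\ldots,m_n)\in H^{2D}(\Mbar_{0,n},\mathbb Q).$$
We set $c^r=0$ if $D\notin\Z$. If $D=0$, then $c^r=1$. If $n=4$ and $D=1$, then
\begin{equation}\label{r-spin}
\int_{\Mbar_{0,4}}c^r(m_1,m_2,m_3,m_4)=\frac1r\,\min_i\,\min(m_i,\,r-1-m_i).
\end{equation}

\subsection{Simple singularities}
Up to rescaling and exchanging the variables, an invertible polynomial in two variables is a Brieskorn--Pham polynomial $x^a+y^b$, a chain, or a loop, with $a,b\geq2$ \cite{KS}. The last two types are described in Table~\ref{table}.

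\begin{table}[ht]
\centering
\caption{Chain and loop polynomials}\label{table}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}\hline
Type & Chain & Loop\\\hline
$W$ & $x^a+xy^b$ & $x^ay+xy^b$\\\hline
$(q_1,q_2)$ & $\big(\frac1a,\frac{a-1}{ab}\big)$ & $\big(\frac{b-1}{ab-1},\frac{a-1}{ab-1}\big)$\\\hline
$|G_W|$ & $ab$ & $ab-1$\\\hline
$\chat$ & $\frac{2(a-1)(b-1)}{ab}$ & $\frac{2(a-1)(b-1)}{ab-1}$\\\hline
$\chat<1$ & $(a-2)(b-2)\leq1$ & $(a-2)(b-2)=0$\\\hline
\end{tabular}
\end{table}

\begin{lemma}\label{classification}
Let $W$ be a chain or a loop with $\chat<1$, and let $G$ be admissible. Then the theory of $(W,G)$ is isomorphic to that of a Brieskorn--Pham polynomial with the group $\<J\>$, or to that of one of the following pairs:
\begin{enumerate}
\item[(A)] $x^a+xy^b$ with its maximal group, where $a\geq3$ and $b=2$, or $a=b=3$;
\item[(B)] $x^a+xy^2$ with the group $\<J\>$, where $a\geq5$ is odd.
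\end{enumerate}
\end{lemma}

\begin{proof}
We go through Table~\ref{table} and use deformation invariance. The chain $x^2+xy^b$ has $G_W=\<J\>$ and the weights of $x^2+y^{2b}$. The loop $x^ay+xy^2$ has $G_W=\<J\>$ and the weights of the chain $x^{2a-1}+xy^2$. The chain $x^3+xy^3$ has $G_W=\<J\>$.

This leaves $x^a+xy^2$ with $a\geq3$. Here $\<J\>$ has index $1$ in $G_W$ for even $a$, and index $2$ for odd $a$. The only pair outside (A) and (B) is therefore $(x^3+xy^2,\<J\>)$, which has the weights of $x^3+y^3$.
\end{proof}

\section{Quantum Euler classes and semisimple subalgebras}

\subsection{A criterion for semisimplicity}
Let $A$ be a commutative Frobenius algebra over $\C$, with dual bases $\{\phi_i\}$ and $\{\phi^i\}$. Its {\em quantum Euler class} $\bE=\sum_i\phi_i\phi^i$ does not depend on the choice of basis.

\begin{lemma}\label{criterion}
If $\bE$ lies in a unital subalgebra $B\subset A$ with no nonzero nilpotent element, then $A$ is semisimple.
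\end{lemma}

\begin{proof}
The trace of multiplication by $u\in A$ is ${\rm tr}(u)=\sum_i\<u\phi_i,\phi^i\>=\<\bE,u\>$. The algebra $B$ has a basis of orthogonal idempotents $\epsilon_k$ with sum $\one$. Write $\bE=\sum_k\lambda_k\epsilon_k$. Then
$$\lambda_k\<\epsilon_k,\one\>=\<\bE,\epsilon_k\>={\rm tr}(\epsilon_k)=\dim\epsilon_kA>0.$$
So every $\lambda_k$ is nonzero, and $\bE$ is a unit. If $z\in A$ is nilpotent, then $\<\bE z,u\>={\rm tr}(zu)=0$ for all $u\in A$. Hence $\bE z=0$, and $z=0$.
\end{proof}

\subsection{Brieskorn--Pham polynomials}
Let $W=x^a+y^b$. For $0\leq i\leq a-2$ and $0\leq j\leq b-2$, let $e_{i,j}$ be the narrow generator with phases $\big(\frac{i+1}a,\frac{j+1}b\big)$. It has degree $\frac ia+\frac jb$, and its dual is $e_{a-2-i,b-2-j}$. In the same range of indices, the forms $x^iy^j\,dx\wedge dy$ are a basis of ${\rm Jac}(W)\,dx\wedge dy$, and $G_W$ acts on each by a nontrivial character. So the $e_{i,j}$ are a basis of $\cH_{W,G_W}$, and for any $G$ the $G_W$-invariant part of $\cH_{W,G}$ is its narrow part.

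The bundles $\cL_1$ and $\cL_2$ are an $a$-th and a $b$-th root of $\omega_{\log}$. By concavity,
\begin{equation}\label{narrow}
\<e_{i_1,j_1},\ldots,e_{i_n,j_n}\>=\int_{\Mbar_{0,n}}c^a(i_1,\ldots,i_n)\,c^b(j_1,\ldots,j_n)
\end{equation}
for every admissible $G$ that contains these sectors. The right-hand side does not involve $G$.

\subsubsection{Reduction to the maximal group}

\begin{proposition}\label{reduction}
Let $v$ be a narrow generator in the sector of a power of $J$, with $\deg v<1$. If $(\cH_{W,G_W},\star_v)$ is semisimple, then so is $(\cH_{W,G},\star_v)$ for every admissible $G$.
\end{proposition}

\begin{proof}
Since $G_W$ fixes $v$, it acts on $(\cH_{W,G},\star_v)$ by automorphisms of the Frobenius algebra. Its invariant part $B$, which is the narrow part, is therefore a subalgebra containing $\bE$. By \eqref{rule}, the sectors indexed by $G$ also span a subalgebra of $(\cH_{W,G_W},\star_v)$. By \eqref{narrow}, this subalgebra has the same structure constants as $B$. So $B$ has no nonzero nilpotent element, and Lemma~\ref{criterion} applies.
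\end{proof}

\subsubsection{The algebra of the maximal group}

\begin{proposition}\label{maximal}
There is a generator $v$ as in Proposition~\ref{reduction} for which $(\cH_{W,G_W},\star_v)$ is semisimple.
\end{proposition}

\begin{proof}
We may assume $a\geq b$. If $a=2$, the algebra is $\C$ and we take $v=\one$. Otherwise put $X=e_{1,0}$. It suffices to choose $v$ so that $X$ generates the algebra and satisfies a polynomial equation with simple roots.

\smallskip
\noindent{\em Case 1: $b\geq3$.} Take $v=e_{1,1}$, in the sector of $J^2$, and put $Y=e_{0,1}$. By \eqref{narrow}, the coefficient of $e_{k,l}$ in $[e_{i,j},e_{i',j'}]_n$ is
$$\frac1{n!}\int_{\Mbar_{0,n+3}}c^a(i,i',a-2-k,1,\ldots,1)\;c^b(j,j',b-2-l,1,\ldots,1).$$
For $n=0$, this is $1$ if $(k,l)=(i+i',j+j')$ and $0$ otherwise. The terms with $n>0$ have lower degree. Thus $X^iY^j$ equals $e_{i,j}$ plus terms of lower degree, and $X,Y$ generate the algebra.

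Now consider $X\star_v e_{i,0}$. The coefficient above vanishes unless the degrees $D_1,D_2$ of the two classes are nonnegative integers with sum $n$. In that case
$$k=i+1-(a-1)D_1+D_2,\qquad l=D_1-(b-1)D_2.$$
Since $l\geq0$, we have $D_1\geq2D_2$. If $D_2\geq1$, this would give
$$k\leq(a-1)(1-2D_2)+D_2\leq2-3D_2<0.$$
So $D_2=0$ and $(k,l)=(i+1-(a-1)n,\,n)$. The condition $0\leq k\leq a-2$ forces $n=0$ if $i<a-2$, and $n=1$ if $i=a-2$. Therefore $X^{a-2}=e_{a-2,0}$, and \eqref{r-spin} gives
$$X^{a-1}=\Big(\int_{\Mbar_{0,4}}c^a(1,a-2,a-2,1)\Big)\,Y=\frac1a\,Y.$$
By symmetry, $Y^{b-1}=\frac1bX$. Hence $X$ alone generates the algebra, and
$$a^{b-1}b\,X^{(a-1)(b-1)}=X.$$

\smallskip
\noindent{\em Case 2: $b=2$ and $a\geq4$.} Write $e_i=e_{i,0}$ and take $v=e_2$, in the sector of $J^3$. The factor $c^2(0,\ldots,0)$ in \eqref{narrow} is $1$. By \eqref{rule}, $[X,e_i]_n$ is a multiple of $e_{i+1-n(a-2)}$. The term with $n=0$ is $e_{i+1}$ for $i<a-2$. The only other terms have $n=1$ and $i\in\{a-3,a-2\}$, and both have coefficient $\<e_1,e_2,e_{a-3},e_{a-2}\>=\frac1a$. Thus
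$$X^i=e_i\quad(i\leq a-3),\qquad X^{a-2}=e_{a-2}+\frac1a\,\one,\qquad X^{a-1}=\frac2a\,X.$$

\smallskip
\noindent{\em Case 3: $(a,b)=(3,2)$.} Take $v=X$, in the sector of $J^5$. The algebra has the basis $\one,X$, and $X^2=\<X,X,X,X\>\one=\frac13\one$.
\end{proof}

\subsection{Chain polynomials}
Let $W=x^a+xy^b$ with $a\geq3$. The narrow generators for $G_W$ are the elements $f_{i,j}$, $0\leq i\leq a-2$, $0\leq j\leq b-1$, with
$$(\theta_1,\theta_2)=\Big(\frac{i+1}a,\ \frac{j+1}b-\frac{i+1}{ab}\Big),\qquad \deg f_{i,j}=\frac{i(b-1)+ja}{ab}.$$
The dual of $f_{i,j}$ is $f_{a-2-i,b-1-j}$. For any $G$, all degrees lie in $[0,\chat]$. The degree-$0$ part is spanned by $\one=f_{0,0}$, and the degree-$\chat$ part by $p=f_{a-2,b-1}$. We need one family of correlators, which is evaluated in Section~\ref{sec-four}.

\begin{lemma}\label{four-point}
Let $1\leq i\leq(a-1)/2$. For any admissible group containing the sectors involved,
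$$\<f_{i,0},\,f_{i,0},\,f_{a-2i,1},\,p\>=\frac1a.$$
\end{lemma}

\begin{proposition}\label{chain}
The pairs {\rm(A)} and {\rm(B)} of Lemma~\ref{classification} have semisimple FJRW theories.
\end{proposition}

\begin{proof}
(A) The algebra ${\rm Jac}(W)$ has a basis consisting of $y^{b-1}$ and the $x^iy^j$ with $i\leq a-1$, $j\leq b-2$. Only $y^{b-1}$ gives a $G_W$-invariant form, so the state space has dimension $\mu=(a-1)b+1$.

Take $v=X:=f_{1,0}$ and put $Z=f_{a-2,1}$. Then
$$\deg X+\deg Z=1-\deg v=\frac{\mu}{ab}.$$
We apply \eqref{rule} to $X\star_vZ$. The term $[X,Z]_0$ lies in the sector with phases $(0,\frac1b)$, which is zero. The term $[X,Z]_1$ has degree $0$, and later terms have negative degree. By Lemma~\ref{four-point},
$$X\star_vZ=\<X,Z,p,X\>\one=\frac1a\,\one,$$
so $X$ is a unit.

By \eqref{rule} again, the algebra is graded by $ab\cdot\deg$ modulo $\mu$. In this grading $X$ has degree $b-1$, which is prime to $\mu$, since either $b=2$ or $(b,\mu)=(3,7)$. The nonzero elements $\one,X,\ldots,X^{\mu-1}$ thus have distinct degrees and form a basis. It follows that $X^\mu=\lambda\one$ with $\lambda\neq0$, and the algebra is $\C[X]/(X^\mu-\lambda)$.

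\smallskip
(B) Take $v=f_{2,0}$, in the sector of $J^3$. Then $1-\deg v=1-\frac1a=\chat$. By \eqref{rule}, the elements whose degree is an integer multiple of $\chat$ span a subalgebra that contains $\bE$. This subalgebra is $B=\C\one\oplus\C p$. The coefficient of $p$ in $p^2$ is $\<p^2,\one\>=\<p,p\>=0$, so $p^2$ is a multiple of $\one$.

The term $[p,v]_n$ has degree $1-n\chat$, which lies in $[0,\chat]$ only for $n=1$, and $[p,v]_1$ lies in the sector of $J^3$. The dual of $v$ is $f_{a-4,1}$, so Lemma~\ref{four-point} gives
$$p\star_vv=\<p,v,f_{a-4,1},v\>\,v=\frac1a\,v.$$
Therefore $p^2=a^{-2}\one$. So $B\cong\C\times\C$, and Lemma~\ref{criterion} applies.
\end{proof}

\subsection{A proof of Theorem \ref{main}}
For $W=x^a+y^b$, combine Propositions~\ref{reduction} and~\ref{maximal}. For $W=x^a$, the only admissible group is $G_W$, and the genus-zero correlators are the integrals of $c^a$. By \eqref{narrow} these are the correlators of $x^a+y^2$ with its maximal group, so this case is covered too. Chains and loops with $\chat<1$ now follow from Lemma~\ref{classification} and Proposition~\ref{chain}. \qed

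\section{A genus-0 4-point FJRW correlator}\label{sec-four}

\noindent{\em A proof of Lemma \ref{four-point}.}
Put $\varepsilon=\frac i{ab}$, so that $0<\varepsilon\leq\frac{q_2}2$. The phases of $\cL_2$ at the four markings are
$$q_2-\varepsilon,\qquad q_2-\varepsilon,\qquad q_2+2\varepsilon,\qquad 1-q_2.$$
Each is at least $\frac{q_2}2$, and their sum is $1+2q_2$. We claim that $\cL_2$ has no cohomology on any fiber.

On a smooth fiber, its desingularization has degree $-1$ by \eqref{bundle-degree}. A nodal fiber has two components, each with two markings. On either one the degree is at most $-\vartheta$, where $\vartheta\in[0,1)$ is the phase of $\cL_2$ at that branch of the node. If the phases at the node are nonzero, both degrees are negative and there is no nonzero section. If they are zero, the degrees are nonpositive and add up to $-1$, so they are $-1$ and $0$. A section then vanishes on the first component, hence at the node, hence on the second component. Thus $H^0=0$ on every fiber. The Euler characteristic is zero, so $H^1=0$ as well.

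The monomial $x^a$ makes $\cL_1$ an $a$-th root of $\omega_{\log}$. The correlator is therefore concave, and only $\cL_1$ contributes to it. By \eqref{r-spin}, it equals
$$\int_{\Mbar_{0,4}}c^a(i,\,i,\,a-2i,\,a-2)=\frac1a.$$
This proves the lemma. \qed

\end{document}
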